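\documentclass[twoside]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^{\mathbb{N}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Existence of Weak Martingale Solutions for Stochastic Equations of Geophysical Fluid Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
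\noindent
Glatt-Holtz, Temam and Wang proved the existence of weak martingale solutions for a class of stochastic evolution equations that contains the 3D primitive equations. We give a short proof of their theorem under the same hypotheses. The approximations are defined by an explicit formula, and tightness is needed only for their scalar coordinates. The energy bound and the equation then pass to the limit together, by one application of Fatou's lemma to a functional penalized by the energy. The argument also yields the convergence of the implicit Euler scheme.
\end{abstract}

\tableofcontents

\section{Introduction}

Large scale motions of the oceans and the atmosphere are modeled by the primitive equations, whose mathematical theory goes back to Lions, Temam and Wang \cite{LTW}; see the survey \cite{PTZ}. Random forcing is added to represent unresolved effects. With physical boundary conditions and a noise that depends only continuously on the state, one looks for solutions that are weak both in the PDE sense and in the probabilistic sense.

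Glatt-Holtz, Temam and Wang \cite[Theorem 2.1]{GTW} obtained such solutions in an abstract framework, assuming only second moments of the data. They solve an implicit Euler scheme by a fixed point argument and a measurable selection. They then compare four interpolating processes, prove tightness in two function spaces, and pass to the limit on a Skorokhod space. Our purpose is to prove the same theorem with much less.

For the Navier--Stokes equations and their relatives, the usual route is that of Bensoussan \cite{Ben} and Flandoli and Gatarek \cite{FG}. One solves Galerkin equations, estimates higher moments, proves tightness in $L^2(0,T;H)$ by a compact embedding, changes the probability space, and identifies the noise. Ondrej\'at, Prohl and Walkington \cite{OPW} give a general convergence theory for discrete schemes, and Weber \cite{Web} treats a projection scheme. Mikulevicius and Rozovskii \cite{MR} work directly on a path space, as do Brze\'zniak and Ndongmo Ngana \cite{BN}, who use a non-metric topology and only second moments. Capi\'nski and Cutland \cite{CC} use nonstandard analysis. Closest in spirit to this article are the elementary existence proofs of Hofmanov\'a and Seidler \cite{HS} and Ondrej\'at and Seidler \cite{OS} for finite dimensional equations.

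Our proof rests on three observations. First, an explicit Galerkin--Euler scheme with a cut-off is stable if the time step is small enough, so no approximate equation has to be solved. Second, each coordinate of the approximation is a real It\^o process, whose tightness is immediate. Third, convergence of coordinates is already enough. The requirement that a process solve the equation can be written as a family of inequalities $\E\,\Phi\le0$, where $\Phi$ is a function of the paths. This function is discontinuous for coordinatewise convergence, but it is continuous on sets of bounded energy $\cE$. Hence $\Phi+\varepsilon\cE$ is lower semicontinuous, and the inequalities survive the limit by Fatou's lemma.

The existence proof thus uses the It\^o isometry, the Burkholder--Davis--Gundy inequality, Kolmogorov's tightness criterion and Prokhorov's theorem. It needs no fixed point or selection theorem, no existence theory for stochastic differential equations, no It\^o formula, no higher moments of the solution and no compact embedding of spaces of time dependent functions. It uses neither almost sure representation nor martingale representation.

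The individual devices have precedents, and our contribution is their combination. Coordinatewise compactness is Hopf's \cite{Hopf}. Explicit schemes with a restricted step or a tamed drift are studied in \cite{GM,GSS}. Regularizing an integrand in time, in order to take limits of stochastic integrals, goes back to Skorokhod \cite{Sko}; see also \cite{Ben} and \cite[Lemma 2.1]{DGT}. Controlling discontinuous coefficients by a Lyapunov function is familiar from infinite dimensional Fokker--Planck equations \cite{BKRS}. The form of Fatou's lemma that we need is from \cite{Ser,FKZ}, and we include its proof.

\medskip
\noindent\textbf{Organization of the Article}
\smallskip

Section~\ref{sec:setup} gives the hypotheses and states the theorem. Section~\ref{sec:scheme} defines the approximations and bounds their energy. Section~\ref{sec:limit} completes the proof, using the version of Fatou's lemma proved in the Appendix. Section~\ref{sec:Euler}, which is not needed for existence, applies the same argument to the implicit scheme of \cite{GTW}.

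\section{The Abstract Problem Set-Up}\label{sec:setup}

Let $V_{(2)}\subset V\subset H$ be real Hilbert spaces with dense and compact embeddings. They are then separable. We identify $H$ with its dual, so that $H\subset V'\subset V_{(2)}'$, and write $|\cdot|$ and $\|\cdot\|$ for the norms of $H$ and $V$. The noise takes values in a separable Hilbert space $\fU$ with orthonormal basis $\{e_i\}$, and $L_2(\fU,H)$ is the space of Hilbert--Schmidt operators. For notational convenience $H$ and $\fU$ are infinite dimensional; otherwise the bases below are finite.

\subsection{Basic Operators}

We make the following assumptions.
\begin{itemize}
\item $A:V\to V'$ is linear and bounded, and $\langle AU,U\rangle\ge c_1\|U\|^2$ with $c_1>0$.
\item $E:H\to H$ is linear and bounded, and $(EU,U)=0$.
\item $B:V\times V\to V_{(2)}'$ is bilinear. For $U,U^\flat\in V$ and $\phi\in V_{(2)}$,
\begin{equation}\label{eq:B}
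|\langle B(U,U^\flat),\phi\rangle|\le c_2\|U\|\,|U^\flat|^{1/2}\|U^\flat\|^{1/2}\|\phi\|_{V_{(2)}},
\qquad \langle B(U,\phi),\phi\rangle=0 .
\end{equation}
\item $\sigma:[0,\infty)\times H\to L_2(\fU,H)$ and $\xi:[0,\infty)\times H\to H$ are continuous, and
\begin{equation}\label{eq:growth}
|\sigma(t,U)|_{L_2(\fU,H)}\le c_3(1+|U|),\qquad |\xi(t,U)|\le c_4(1+|U|).
\end{equation}
\end{itemize}
All of these are among the hypotheses of \cite[Section 2.1]{GTW}. The space $V_{(3)}$ and the further conditions on $B$ and $E$ listed there will not be needed. With
\[
\cN(t,U):=\xi(t,U)-AU-B(U,U)-EU,
\]
the equation is
\begin{equation}\label{eq:SPDE}
dU=(\cN(t,U)+\ell)\,dt+\sigma(t,U)\,dW .
\end{equation}

We use three properties of the drift:
\begin{gather}
\langle\cN(t,U),U\rangle\le-c_1\|U\|^2+(\xi(t,U),U)\quad\text{for }U\in V_{(2)},\label{eq:N1}\\
\|\cN(t,U)\|_{V_{(2)}'}\le c\,(1+|U|)^{1/2}(1+\|U\|)^{3/2}\quad\text{for }U\in V,\label{eq:N2}\\
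\langle\cN(t_k,v_k),\phi\rangle\to\langle\cN(t,v),\phi\rangle
\quad\text{if }t_k\to t,\ \ v_k\rightharpoonup v\text{ in }V,\ \ \phi\in V_{(2)}.\label{eq:N3}
\end{gather}
The first two follow directly from the assumptions. For the third, note that $v_k\to v$ in $H$, which takes care of $\xi$ and $E$. The term $A$ is weakly continuous. Finally,
\[
B(v_k,v_k)-B(v,v)=B(v_k,v_k-v)+B(v_k-v,v).
\]
Tested against $\phi$, the first term tends to zero by \eqref{eq:B}, and the second is a fixed bounded linear functional of $v_k-v\in V$.

\subsection{Some Elements of Stochastic Analysis}

A stochastic basis is a filtered probability space $(\Omega,\cF,\{\cF_t\},\Prb)$ with a cylindrical Brownian motion $W=\sum_iW_ie_i$, that is, a sequence of independent $\{\cF_t\}$-Brownian motions $W_i$. Besides the basic properties of the It\^o integral we use the following textbook facts \cite{KS,Bil}.
\begin{itemize}
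\item \emph{Burkholder--Davis--Gundy.} For $q\in\{1,4\}$ there is a constant $\kappa_q$ such that every progressively measurable $G$ with paths in $L^2(0,T;\fU)$ satisfies
\begin{equation}\label{eq:BDG}
\E\sup_{t\le T}\Big|\int_0^tG\cdot dW\Big|^q\le\kappa_q\,\E\|G\|_{L^2(0,T;\fU)}^q .
\end{equation}
\item \emph{Kolmogorov.} Continuous real processes with $Y(0)=0$ and $\E|Y(t)-Y(s)|^4\le C|t-s|^2$, for a common constant $C$, have tight laws on $C([0,T])$.
\item \emph{Prokhorov.} A tight sequence of probability measures on a Polish space has a weakly convergent subsequence.
\end{itemize}

\subsection{Definition of Martingale Solutions and Statement of the Main Result}

We denote the energy of a path $u$ by
\[
\cE_T(u):=\sup_{t\le T}|u(t)|^2+\int_0^T\|u(t)\|^2dt .
\]

\begin{Def}\label{def:sol}
Let $\mu_{U^0}$ and $\mu_\ell$ be Borel probability measures on $H$ and $L^2_{loc}(0,\infty;V')$ such that
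\begin{equation}\label{eq:data}
\int|v|^2\,d\mu_{U^0}(v)<\infty,\qquad\int\|l\|^2_{L^2(0,T;V')}\,d\mu_\ell(l)<\infty\quad\text{for all }T>0.
\end{equation}
A \emph{weak martingale solution} of \eqref{eq:SPDE} is a stochastic basis, with Brownian motion $\tilde W$, together with adapted processes $\tilde U$ and $\tilde\ell$ such that:
\begin{itemize}
\item[(i)] $\tilde U$ is a.s.\ weakly continuous in $H$, and $\tilde\E\,\cE_T(\tilde U)<\infty$ for all $T>0$;
\item[(ii)] for all $t>0$ and $\phi\in V_{(2)}$, almost surely,
\begin{equation}\label{eq:weak}
(\tilde U(t)-\tilde U(0),\phi)=\int_0^t\langle\cN(s,\tilde U)+\tilde\ell,\phi\rangle\,ds+\int_0^t\sigma(s,\tilde U)^*\phi\cdot d\tilde W;
\end{equation}
\item[(iii)] $\tilde U(0)$ has law $\mu_{U^0}$ and $\tilde\ell$ has law $\mu_\ell$.
\end{itemize}
\end{Def}

\begin{Thm}[{\cite[Theorem 2.1]{GTW}}]\label{thm:main}
For every pair $\mu_{U^0},\mu_\ell$ satisfying \eqref{eq:data}, equation \eqref{eq:SPDE} has a weak martingale solution on $[0,\infty)$.
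\end{Thm}

\begin{Rmk}
The proof allows any prescribed joint law of $(\tilde U(0),\tilde\ell)$ with these marginals. The primitive equations of the oceans, with several classes of noise, are put in the form \eqref{eq:SPDE} in \cite[Section 7]{GTW}. Those applications are unchanged.
\end{Rmk}

\section{A Discrete Time Approximation Scheme}\label{sec:scheme}

Fix a stochastic basis carrying $\cF_0$-measurable data $U^0$ and $\ell$ with the given laws, for instance the product of their joint law with Wiener measure. Below, $c$ denotes constants that do not depend on $N$.

\subsection{The Explicit Scheme}

Applying the Gram--Schmidt procedure to a dense sequence in $V_{(2)}$, we obtain an orthonormal basis $\{\phi_j\}$ of $H$ whose span is a dense subspace of $V_{(2)}$. Let $H_N=\operatorname{span}\{\phi_1,\dots,\phi_N\}$ and $P_NF=\sum_{j\le N}\langle F,\phi_j\rangle\phi_j$. We switch off the quadratic term outside a ball:
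\[
\cN_N(t,U):=\xi(t,U)-AU-\one_{\{|U|\le N\}}B(U,U)-EU .
\]
The bounds \eqref{eq:N1} and \eqref{eq:N2} hold for $\cN_N$, uniformly in $N$. Since $H_N$ is finite dimensional, there is a constant $K_N$ such that
\begin{equation}\label{eq:KN}
|P_N(\cN_N(t,U)+F)|^2\le K_N(1+|U|^2+\|F\|_{V'}^2)\qquad\text{for }t\ge0,\ U\in H_N,\ F\in V'.
\end{equation}
Take the time step $h=h_N:=1/(K_N+N)$. Put $t_n=nh$, and write $[t]_N=t_n$ for $t\in[t_n,t_{n+1})$. For a path $x$ let $\pi_Nx(t):=x([t]_N)$. The scheme is
\begin{equation}\label{eq:scheme}
X_N(t)=P_NU^0+\int_0^tP_N\big(\cN_N(s,U_N)+\ell\big)\,ds+\int_0^tP_N\sigma(s,U_N)\,dW,\qquad U_N:=\pi_NX_N .
\end{equation}
On $[t_n,t_{n+1})$ the integrands involve $X_N$ only through $U^n:=X_N(t_n)$. Thus \eqref{eq:scheme} defines, interval by interval, a continuous adapted process with values in $H_N$. By \eqref{eq:KN}, \eqref{eq:growth} and induction, each $U^n$ is square integrable.

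\subsection{Uniform Energy Estimates}

\begin{Prop}\label{prop:energy}
For every $T>0$ we have $C_T:=\sup_N\E\,\cE_T(U_N)<\infty$.
\end{Prop}

\begin{proof}
Let $\rho:=1+|U_N|^2+\|\ell\|_{V'}^2$. Write $U^{n+1}=U^n+D^n+Z^n$, where $D^n$ and $Z^n$ are the increments of the two integrals in \eqref{eq:scheme}. Then
\[
|U^{n+1}|^2\le|U^n|^2+2(U^n,D^n)+2(U^n,Z^n)+2|D^n|^2+2|Z^n|^2 .
\]
By \eqref{eq:N1}, \eqref{eq:growth} and Young's inequality, and by \eqref{eq:KN} with $hK_N\le1$,
\[
2(U^n,D^n)\le\int_{t_n}^{t_{n+1}}\big(c\rho-c_1\|U_N\|^2\big)\,ds,\qquad|D^n|^2\le\int_{t_n}^{t_{n+1}}\rho\,ds .
\]
Set $M(t):=\int_0^t\sigma(s,U_N)^*U_N\cdot dW$, so that $(U^n,Z^n)=M(t_{n+1})-M(t_n)$. Summing over $n$ gives
\begin{equation}\label{eq:summed}
|U_N(t)|^2+\int_0^{[t]_N}\|U_N\|^2ds\le c\Big(|U^0|^2+\int_0^t\rho\,ds+|M([t]_N)|+\sum_{t_{n+1}\le t}|Z^n|^2\Big).
\end{equation}
Let $Y(t)$ be the supremum of the left side over $[0,t]$; it is integrable because only finitely many $U^n$ are involved. By the It\^o isometry, the last sum has expectation at most $c\,\E\int_0^t\rho\,ds$. By \eqref{eq:BDG}, for any $\delta>0$,
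\[
\E\sup_{s\le t}|M(s)|\le c\,\E\Big[Y(t)^{1/2}\Big(\int_0^t\rho\,ds\Big)^{1/2}\Big]\le\delta\,\E Y(t)+c_\delta\,\E\int_0^t\rho\,ds .
\]
Choosing $\delta$ small, we obtain
\[
\E Y(t)\le c\Big(\E|U^0|^2+t+\E\int_0^t\|\ell\|_{V'}^2ds+\int_0^t\E Y(s)\,ds\Big).
\]
Gronwall's lemma bounds $\E Y(t)$ uniformly in $N$. Since $h\le1$, we have $\cE_T(U_N)\le2Y(T+1)$.
\end{proof}

\section{Compactness and the Passage to the Limit}\label{sec:limit}

We identify $U\in V_{(2)}'$ with the sequence $(\langle U,\phi_j\rangle)_j\in\RN$, and give $\RN$ the product topology. The $\phi_j$ span dense subspaces of $H$ and of $V'$. Hence, on a closed ball of $H$ or of $V$, the product topology is the weak topology, and the ball is compact. It follows that $|\cdot|$ and $\|\cdot\|$, set equal to $+\infty$ outside $H$ and $V$, are lower semicontinuous on $\RN$. It also follows that Borel subsets of $H$ and $V$ are Borel in $\RN$.

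Let $\mathcal C:=C([0,\infty))^{\mathbb N}$, with locally uniform convergence of each coordinate. Let $\nu_N$ be the law of $(X_N,\ell,W)$ on the Polish space
\[
\mathcal Z:=\mathcal C\times L^2_{loc}(0,\infty;V')\times\mathcal C,
\]
whose points we denote by $z=(x,l,w)$.

For a fixed index $j$ put
\[
f_N(t,U):=\langle\cN_N(t,U),\phi_j\rangle,\qquad f_\infty(t,U):=\langle\cN(t,U),\phi_j\rangle,\qquad g(t,U):=\sigma(t,U)^*\phi_j .
\]
For $N\ge j$, the $j$th coordinate of \eqref{eq:scheme} reads
\begin{equation}\label{eq:coord}
X_{N,j}(t)=X_{N,j}(0)+\int_0^t\big(f_N(s,U_N)+\langle\ell,\phi_j\rangle\big)\,ds+\int_0^tg(s,U_N)\cdot dW .
\end{equation}
By \eqref{eq:N2} and \eqref{eq:growth}, every Borel path $u$ with $\cE_T(u)<\infty$ satisfies
\begin{equation}\label{eq:fg}
\|f_N(\cdot,u)\|_{L^{4/3}(0,T)}+\sup_{t\le T}|g(t,u(t))|_{\fU}^2\le c\,(1+\cE_T(u))\qquad\text{for }N\le\infty .
\end{equation}
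Here and below $c$ may depend on $j$ and $T$.

\subsection{Tightness}

\begin{Prop}\label{prop:tight}
The sequence $\{\nu_N\}$ is tight on $\mathcal Z$.
\end{Prop}

\begin{proof}
The laws of $\ell$ and $W$ do not depend on $N$, and a countable product of compact sets is compact. So it suffices to show, for fixed $j$ and $T$, that each of the three terms on the right of \eqref{eq:coord} is tight in $C([0,T])$.

The initial value is bounded in $L^2(\Omega)$. By \eqref{eq:fg} and Proposition~\ref{prop:energy}, the $C^{1/4}([0,T])$ norm of the Lebesgue integral has bounded expectation. The Arzel\`a--Ascoli theorem and Markov's inequality give tightness of these two terms.

In the stochastic integral, replace $G=g(\cdot,U_N)$ by $G\one_{\{|G|\le L\}}$. By \eqref{eq:BDG}, the increments of the new integral have fourth moments at most $\kappa_4L^4|t-s|^2$. For each $L$ the new integrals are therefore tight, by Kolmogorov's criterion. They agree with the original ones outside the event $\{\sup_{t\le T}|G|>L\}$, whose probability is at most $c/L^2$ by \eqref{eq:fg} and Proposition~\ref{prop:energy}. Since $L$ is arbitrary, the original integrals are tight.
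\end{proof}

\subsection{Continuity on Sets of Bounded Energy}

The following deterministic lemma is all that we need to handle the nonlinear terms.

\begin{Lem}\label{lem:paths}
Let $u_k,u:[0,T]\to\RN$ be Borel paths with $u_k(t)\to u(t)$ for every $t$, and suppose that $\cE_T(u_k)\le K$ for all $k$.
\begin{itemize}
\item[(i)] We have $\cE_T(u)\le\liminf_k\cE_T(u_k)$.
\item[(ii)] Let $\psi_k,\psi$ be Borel maps from $[0,T]\times V$ into a separable Hilbert space. Suppose that, for each $t$, $\psi_k(t,v_k)\to\psi(t,v)$ whenever $v_k\rightharpoonup v$ in $V$. Then $\psi_k(\cdot,u_k)\to\psi(\cdot,u)$ in measure on $[0,T]$.
\end{itemize}
\end{Lem}

\begin{proof}
Part (i) follows from the lower semicontinuity of the two norms and Fatou's lemma.

For (ii), fix $L$. Put $v_k(t)=u_k(t)$ if $\|u_k(t)\|\le L$, and $v_k(t)=u(t)$ otherwise. For almost every $t$ we have $u(t)\in V$. For such $t$ the sequence $v_k(t)$ is bounded in $V$ and converges coordinatewise, so $v_k(t)\rightharpoonup u(t)$ in $V$. Thus $\psi_k(\cdot,v_k)\to\psi(\cdot,u)$ almost everywhere. But $v_k=u_k$ outside a set of measure at most $K/L^2$, and $L$ is arbitrary.
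\end{proof}

If $N_k\to\infty$, part (ii) applies to $\psi_k=f_{N_k}$, by \eqref{eq:N3} and because the cut-off is eventually inactive on a bounded sequence. It applies to $\psi_k=g$ because $V\subset H$ is compact. The bounds \eqref{eq:fg} provide uniform integrability. Under the hypotheses of the lemma we therefore have
\begin{equation}\label{eq:conv}
f_{N_k}(\cdot,u_k)\to f_\infty(\cdot,u)\ \text{ in }L^1(0,T),\qquad g(\cdot,u_k)\to g(\cdot,u)\ \text{ in }L^2(0,T;\fU).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Proposition~\ref{prop:tight} and Prokhorov's theorem, $\nu_N\rightharpoonup\nu$ along a subsequence, which we do not relabel. We show that the canonical triple $(\tilde U,\tilde\ell,\tilde W):=(x,l,w)$ is a solution on $(\mathcal Z,\nu)$.

\paragraph{Step 1: The stochastic basis and the data.}
Let $\tilde\cF_s$ be generated by the stopped triple
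\[
z^s:=\big(x(\cdot\wedge s),\ l\one_{[0,s]},\ w(\cdot\wedge s)\big).
\]
Then $x$ is continuous and adapted, hence predictable, and $l$ has a predictable representative.\footnote{Take $\lim_k k\int_{(t-1/k)^+}^t l\,ds$ where the limit exists in $V'$, and $0$ elsewhere.} Under $\nu_N$, the path $w(s+\cdot)-w(s)$ is a cylindrical Brownian motion independent of $z^s$. Both objects are continuous functions of $z$, and a weak limit of product measures is the product of the limits. Hence the same holds under $\nu$, and $w$ is a cylindrical Brownian motion for $\{\tilde\cF_s\}$. If desired, the filtration may be replaced by its usual augmentation.

Since $P_NU^0\to U^0$, the pair $(x(0),l)$ has under $\nu$ the law of $(U^0,\ell)$. This proves (iii) of Definition~\ref{def:sol}.

\paragraph{Step 2: The equation as an inequality.}
Fix $j$ and $T$, and write $\|\cdot\|_2$ for the norm of $L^2(0,T;\fU)$. For $m\ge1$ let $s_i=iT/m$, and let $\Pi_m$ be the orthogonal projection of $\fU$ onto $\operatorname{span}\{e_1,\dots,e_m\}$. For $G\in L^2(0,T;\fU)$ define the delayed averages
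\[
G_i:=\frac mT\int_{s_{i-1}}^{s_i}\Pi_mG\,ds,\qquad S_mG:=\sum_{i=1}^{m-1}G_i\one_{(s_i,s_{i+1}]},\qquad
J_m(G,w):=\sum_{i=1}^{m-1}G_i\cdot\big(w(s_{i+1})-w(s_i)\big).
\]
These have three elementary properties.
\begin{itemize}
\item $\|S_mG\|_2\le\|G\|_2$, by Jensen's inequality. Also $S_mG\to G$ as $m\to\infty$: this is clear for continuous $G$, and follows in general by density.
\item $J_m$ is a finite sum, and is continuous on $L^2(0,T;\fU)\times\mathcal C$.
\item If $G$ is progressively measurable, so is $S_mG$, and $J_m(G,W)=\int_0^TS_mG\cdot dW$.
\end{itemize}
Put $\pi_\infty x:=x$. For $N\le\infty$ and $z$ with $\cE_T(\pi_Nx)<\infty$, define
\begin{align*}
R_N(z)&:=x_j(T)-x_j(0)-\int_0^T\big(f_N(s,\pi_Nx)+\langle l,\phi_j\rangle\big)\,ds,\qquad G^N(z):=g(\cdot,\pi_Nx),\\
\Phi_N(z)&:=\big|R_N(z)-J_m(G^N(z),w)\big|-\kappa_1\big\|G^N(z)-S_mG^N(z)\big\|_2 .
\end{align*}
Let $j\le N<\infty$. At $z=(X_N,\ell,W)$, equation \eqref{eq:coord} says that
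\[
R_N-J_m(G^N,W)=\int_0^T(G^N-S_mG^N)\cdot dW .
\]
Thus \eqref{eq:BDG} with $q=1$ gives
\begin{equation}\label{eq:ineq}
\int\Phi_N\,d\nu_N\le0 .
\end{equation}

\paragraph{Step 3: The limit.}
Fix $m$ and $\varepsilon>0$. For $N\le\infty$ consider the Borel function
\[
\Psi_N(z):=\Phi_N(z)+\varepsilon\,\cE_T(\pi_Nx),
\]
set equal to $+\infty$ where the energy is infinite. By \eqref{eq:fg} we have $\Phi_N\ge-c\,(1+\cE_T(\pi_Nx))^{1/2}$. Hence
\begin{equation}\label{eq:lower}
\Psi_N(z)\ge\tfrac\varepsilon2\,\cE_T(\pi_Nx)-c_\varepsilon ,
\end{equation}
with $c_\varepsilon$ independent of $N$. We claim that
\begin{equation}\label{eq:lsc}
\Psi_\infty(z)\le\liminf_k\Psi_{N_k}(z_k)\qquad\text{whenever }N_k\to\infty\text{ and }z_k\to z\text{ in }\mathcal Z .
\end{equation}
Indeed, we may assume that the right side is a finite limit and that all its terms are finite. Write $z_k=(x^k,l^k,w^k)$. By \eqref{eq:lower}, the paths $u_k:=\pi_{N_k}x^k$ have bounded energy. They converge to $x$ at every time, since each coordinate of $x^k$ converges locally uniformly to a continuous function. Now \eqref{eq:conv} gives $\Phi_{N_k}(z_k)\to\Phi_\infty(z)$, and Lemma~\ref{lem:paths}(i) handles the energy. This proves \eqref{eq:lsc}.

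We apply Fatou's lemma, in the form of Lemma~\ref{lem:Fatou}, to the nonnegative functions $\Psi_N+c_\varepsilon$. With \eqref{eq:ineq} and Proposition~\ref{prop:energy} it yields
\[
\int\Psi_\infty\,d\nu\le\liminf_N\int\Psi_N\,d\nu_N\le\varepsilon\,C_T .
\]
Write $\tilde\E$ for expectation under $\nu$. By \eqref{eq:lower} we get $\tilde\E\,\cE_T(x)<\infty$. Then, letting $\varepsilon\to0$, we get
\begin{equation}\label{eq:limineq}
\tilde\E\,\Phi_\infty\le0\qquad\text{for every }m .
\end{equation}

\paragraph{Step 4: Conclusion.}
We discard the null set on which $\cE_T(x)=\infty$ for some $T$. Then $x$ is locally bounded in $H$ and has continuous coordinates, so it is weakly continuous in $H$. This proves (i).

The process $G:=g(\cdot,x)$ is predictable. By \eqref{eq:limineq}, and by \eqref{eq:BDG} on the new basis,
\[
\tilde\E\Big|R_\infty-\int_0^TG\cdot dw\Big|
\le\tilde\E\big|R_\infty-J_m(G,w)\big|+\tilde\E\Big|\int_0^T(S_mG-G)\cdot dw\Big|
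\le2\kappa_1\,\tilde\E\|G-S_mG\|_2 .
\]
The right side tends to zero as $m\to\infty$, by dominated convergence. This is \eqref{eq:weak} for $t=T$ and $\phi=\phi_j$, where $T$ and $j$ were arbitrary. By \eqref{eq:N2}, \eqref{eq:growth} and (i), each term of \eqref{eq:weak} is the pairing of $\phi$ with a $V_{(2)}'$-valued random variable. Since the $\phi_j$ span a dense subspace of $V_{(2)}$, (ii) follows. \qed

\section{Convergence of the Implicit Euler Scheme}\label{sec:Euler}

The same argument gives the numerical companion of Theorem~\ref{thm:main}, namely \cite[Theorem 6.1]{GTW}. Take any stochastic basis, an $\cF_0$-measurable $U^0$ and an adapted $\ell$ whose laws satisfy \eqref{eq:data}. In this section $h=h_N$ is any sequence of time steps tending to zero with $h\le1$ and $4c_4h\le1$. The symbols $t_n$, $[t]_N$ and $\pi_N$ refer to these steps.

We are given $\cF_0$-measurable initial values $U_N^0$ and Borel noise coefficients $\sigma_N$ such that
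\begin{gather}
U_N^0\to U^0\text{ in }L^2(\Omega;H),\qquad\sup_Nh_N\,\E\|U_N^0\|^2<\infty,\label{eq:init}\\
|\sigma_N(t,v)|_{L_2(\fU,H)}\le c_3(1+|v|),\qquad\sigma_N([t]_N,v_N)\to\sigma(t,v)\ \text{ whenever }v_N\to v\text{ in }H.\label{eq:sigmaN}
\end{gather}
For $F\in V'$, let $\Lambda_n(F)$ be the set of $U\in V$ satisfying
\begin{equation}\label{eq:stat}
U-h\cN(t_n,U)=F\ \text{ in }V_{(2)}',\qquad|U|^2+c_1h\|U\|^2\le\langle F+h\xi(t_n,U),U\rangle .
\end{equation}
Following \cite[Definition 3.1]{GTW}, an \emph{admissible solution} is a sequence of $\cF_{t_n}$-measurable variables $U^n_N\in L^2(\Omega;V)$, starting from $U_N^0$, such that almost surely
\begin{equation}\label{eq:implicit}
U_N^{n+1}\in\Lambda_{n+1}\Big(U_N^n+\int_{t_n}^{t_{n+1}}\ell\,ds+Z^n\Big),\qquad Z^n:=\sigma_N(t_n,U_N^n)\big(W(t_{n+1})-W(t_n)\big).
\end{equation}
We put $U_N(t):=U_N^n$ on $[t_n,t_{n+1})$. Let $\fU_0$ be the completion of $\fU$ for the norm $(\sum_i i^{-2}(v,e_i)_\fU^2)^{1/2}$, a space in which $W$ has continuous paths.

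\begin{Thm}\label{thm:Euler}
Admissible solutions exist for every $N$. For any choice of them, every subsequence has a further subsequence with the following property. There is a weak martingale solution $(\tilde U,\tilde\ell,\tilde W)$ whose data have the laws of $U^0$ and $\ell$. On its probability space there are copies $(\tilde U_N,\tilde\ell_N,\tilde W_N)$ of $(U_N,\ell,W)$ such that, almost surely, for every $T$,
\[
\|\tilde U_N-\tilde U\|_{L^2(0,T;H)}+\sup_{t\le T}\|\tilde U_N-\tilde U\|_{V'}+\|\tilde\ell_N-\tilde\ell\|_{L^2(0,T;V')}+\sup_{t\le T}|\tilde W_N-\tilde W|_{\fU_0}\to0 .
\]
In particular the laws of $U_N$ converge weakly on $L^2(0,T;H)$ along this subsequence.
\end{Thm}

\begin{Rmk}
Condition \eqref{eq:init} is weaker than its counterpart in \cite{GTW}. The convergence in \eqref{eq:sigmaN} is stated there at a fixed time $t$; we require it at $[t]_N$, where the scheme evaluates $\sigma_N$. It holds for the projected coefficients constructed in \cite[Remark 3.1]{GTW}, and also for $\sigma_N=\sigma$. A scheme given on a finite interval can be continued by Step 1 below.
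\end{Rmk}

\begin{proof}
\emph{Step 1: Solvability.} Since $c_4h(1+|U|)|U|\le1+|U|^2$, every $U\in V$ satisfies
\begin{equation}\label{eq:coer}
|U|^2+c_1h\|U\|^2-\langle F+h\xi(t_n,U),U\rangle\ge c_1h\|U\|^2-\|F\|_{V'}\|U\|-1 .
\end{equation}
For $U\in H_m$, by \eqref{eq:N1}, the left side is at most $\langle U-h\cN(t_n,U)-F,U\rangle$. This pairing is therefore positive on large spheres of $H_m$. Brouwer's theorem gives $v_m\in H_m$ with $P_m(v_m-h\cN(t_n,v_m)-F)=0$. The $v_m$ satisfy the inequality in \eqref{eq:stat}, so they are bounded in $V$ by \eqref{eq:coer}. A subsequence converges weakly in $V$ and strongly in $H$. Its limit lies in $\Lambda_n(F)$, by \eqref{eq:N3} and weak lower semicontinuity.

In the same way, if $F_k\to F$ in $V'$ and $v_k\in\Lambda_n(F_k)$, a subsequence of $v_k$ converges in $H$ to an element of $\Lambda_n(F)$. So $\Lambda_n(F)$ is nonempty and closed in $H$, and the set $\{F:\Lambda_n(F)\cap O\ne\emptyset\}$ is closed for closed $O\subset H$. It is then Borel for open $O$. The theorem of Kuratowski and Ryll-Nardzewski \cite{KRN} states that a map into the nonempty closed subsets of a Polish space with this last property has a Borel selection. Using such selections in \eqref{eq:implicit} produces an adapted sequence. It lies in $L^2(\Omega;V)$ by \eqref{eq:coer} and induction.

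\smallskip
\emph{Step 2: Energy.} The inequality in \eqref{eq:stat} and Young's inequality give
\[
|U_N^{n+1}|^2+c_1h\|U_N^{n+1}\|^2\le|U_N^n+Z^n|^2+c_1^{-1}\int_{t_n}^{t_{n+1}}\|\ell\|_{V'}^2ds+c_4h\big(1+3|U_N^{n+1}|^2\big).
\]
We sum over $n$ and absorb the last term of the last summand, using $3c_4h\le3/4$. The result is \eqref{eq:summed}, with $|U_N^0|^2+h\|U_N^0\|^2$ in place of $|U^0|^2$ and $\sigma_N([s]_N,U_N)$ in the definition of $M$. The proof of Proposition~\ref{prop:energy} then gives $\sup_N\E\,\cE_T(U_N)<\infty$ for all $T$.

\smallskip
\emph{Step 3: The limit.} Define the continuous $V_{(2)}'$-valued process
\[
X_N(t):=U_N^0+\int_0^t\big(\cN([s]_N+h,U_N(s+h))+\ell\big)\,ds+\int_0^t\sigma_N([s]_N,U_N(s))\,dW .
\]
By \eqref{eq:implicit} we have $X_N(t_n)=U_N^n$, so again $U_N=\pi_NX_N$. Section~\ref{sec:limit} applies with two changes.

First, for finite $N$, the integrands $f_N(s,u(s))$ and $g(s,u(s))$ become
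\[
\langle\cN([s]_N+h_N,u(s+h_N)),\phi_j\rangle\qquad\text{and}\qquad\sigma_N([s]_N,u(s))^*\phi_j ,
\]
and $\cE_T$ is replaced by $\cE_{T+1}$ in \eqref{eq:fg} and in $\Psi_N$. The bound \eqref{eq:fg} persists. In the proof of \eqref{eq:lsc}, the shifted paths $u_k(\cdot+h_{N_k})$ also converge to $x$ at every time and have bounded energy on $[0,T]$. So \eqref{eq:conv} follows from Lemma~\ref{lem:paths}, \eqref{eq:N3} and \eqref{eq:sigmaN}.

Second, $X_N(t)$ is now only $\cF_{t+h}$-measurable. This affects only Step 1 of Section~\ref{sec:proof}, since the stochastic integrands depend on the adapted process $U_N$ alone. For $r>s$ and $h_N\le r-s$, the path $w(r+\cdot)-w(r)$ is independent of $z^s$ under $\nu_N$. The same then holds under $\nu$, and we let $r\downarrow s$.

Thus the laws of $(X_N,\ell,W)$ are tight, and each weak limit is the law of a solution.

\smallskip
\emph{Step 4: Almost sure convergence.} We adjoin to $(X_N,\ell,W)$ the energies $(\cE_k(U_N))_{k\ge1}\in\RN$, and $W$ viewed in $C([0,\infty);\fU_0)$. The joint laws remain tight. By Skorokhod's theorem \cite[Theorem 6.7]{Bil}, a weakly convergent sequence of laws on a Polish space is realized by almost surely convergent random variables. Apply this along a subsequence, and put $\tilde U_N:=\pi_N\tilde X_N$. The limit, with its own filtration, is a solution by Step 3.

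Almost surely, the energies of $\tilde U_N$ are bounded, and each coordinate converges locally uniformly to that of $\tilde U$. Lemma~\ref{lem:paths}(ii) with $\psi_k(t,v)=v\in H$ gives convergence in measure, and hence in $L^2(0,T;H)$ because the paths are uniformly bounded in $H$. Finally, $H\subset V'$ is compact, so $\|v-P_mv\|_{V'}\le\delta_m|v|$ with $\delta_m\to0$. This gives the uniform convergence in $V'$.
\end{proof}

\appendix
\section{Appendix: Fatou's Lemma for Weakly Convergent Measures}

The following lemma is known \cite{Ser,FKZ}.

\begin{Lem}\label{lem:Fatou}
Let $\nu_N\rightharpoonup\nu$ be Borel probability measures on a metric space $(\mathcal Z,d)$. Let $\Psi_N,\Psi:\mathcal Z\to[0,\infty]$ be Borel functions such that $\Psi(z)\le\liminf_k\Psi_{N_k}(z_k)$ whenever $N_k\to\infty$ and $z_k\to z$. Then
\[
\int\Psi\,d\nu\le\liminf_N\int\Psi_N\,d\nu_N .
\]
\end{Lem}

\begin{proof}
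Define
\[
\chi_k(z):=k\wedge\inf\{\Psi_N(y)+k\,d(y,z):N\ge k,\ y\in\mathcal Z\}.
\]
These functions are bounded and Lipschitz, they increase with $k$, and $\chi_k\le\Psi_N$ for $N\ge k$. Hence
\[
\int\chi_k\,d\nu=\lim_N\int\chi_k\,d\nu_N\le\liminf_N\int\Psi_N\,d\nu_N .
\]
By monotone convergence it remains to show that $\lambda:=\lim_k\chi_k(z)\ge\Psi(z)$. If $\lambda<\infty$, then for $k>\lambda$ there are $N_k\ge k$ and $z_k$ with $\Psi_{N_k}(z_k)+k\,d(z_k,z)\le\lambda+1/k$. Thus $z_k\to z$, and the hypothesis gives $\Psi(z)\le\lambda$.
\end{proof}

\end{document}
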